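\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rank}{rank}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}

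\begin{document}

\title[Syzygies of derivations and the strong Zariski-Lipman conjecture]{Logarithmic vanishing, syzygies of derivation modules, and the strong Zariski-Lipman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Derivation module, Zariski-Lipman conjecture, Herzog-Vasconcelos conjecture, Steenbrink vanishing.}
\subjclass[2020]{Primary 13N15, 13D05, 14B05; Secondary 13H10, 14F17}

\begin{abstract}
Let $R$ be a local ring of an algebraic variety in characteristic zero whose derivation module has finite projective dimension $p$. We prove that every component of the singular locus of $R$ has codimension at most $p+2$. The case $p=0$ is Flenner's theorem. More precisely, at the generic point of such a component the ring is Gorenstein and its derivation module has depth exactly two. In codimension at least three, this proves the strong Zariski-Lipman conjecture except in one borderline situation, which we leave open. In particular, the conjecture holds for all isolated singularities that are not Cohen-Macaulay. We also answer in the negative a question of Holanda and Miranda-Neto on derivation modules of finite injective dimension, and we classify the isolated counterexamples whose derivation module has depth at least three.
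\end{abstract}

\maketitle

\section{Motivation: Three conjectures on derivation modules}

Fix a field $k$ of characteristic zero, and consider a local ring
\begin{equation}\label{class}
R=k[x_1,\ldots,x_m]_{\mathfrak q}/I \qquad (\mathfrak q\in\Spec k[x_1,\ldots,x_m]).
\end{equation}
If $R$ is regular, its module $\Der(R)$ of $k$-derivations is free. The converse is the subject of a classical problem (see \cite{Lip}).

\begin{conjecture}[Zariski-Lipman]\label{ZL}
If $\Der(R)$ is free, then $R$ is regular.
\end{conjecture}

It has a homological companion, and the two are usually combined into a single statement (see \cite{Her}, \cite{JM} and \cite[Subsection 5.1]{HM}).

\begin{conjecture}[Herzog-Vasconcelos]\label{HV}
If $\pd_R\Der(R)<\infty$, then $\Der(R)$ is free.
\end{conjecture}

\begin{conjecture}[Strong Zariski-Lipman]\label{SZL}
If $\pd_R\Der(R)<\infty$, then $R$ is regular.
\end{conjecture}

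Conjecture \ref{ZL} is known for graded rings \cite{Ho}, complete intersections \cite{Ka} and log canonical singularities \cite{Dr,GK}. The broadest result is due to van Straten and Steenbrink \cite{vSS} for isolated singularities, and to Flenner \cite{F} in general: the conjecture holds when the singular locus has codimension at least three. A recent preprint of OpenAI \cite{O} presents a singular normal surface with free tangent sheaf (see also \cite{Co}). That example refutes Conjectures \ref{ZL} and \ref{SZL} as stated and shows that Flenner's bound is optimal. It leaves open Conjecture \ref{HV}, as well as Conjecture \ref{SZL} for rings that are regular in codimension two. Our proofs do not use it.

One therefore wants a counterpart of Flenner's theorem for finite projective dimension. To our knowledge, none was available. For example, Holanda and Miranda-Neto \cite{HM} prove Conjecture \ref{SZL} for Cohen-Macaulay isolated singularities under hypotheses that force the module of differentials to be maximal Cohen-Macaulay, and the case of depth three is singled out as critical in \cite{JM}.

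Our main result (Theorem \ref{main}) assumes nothing beyond $\pd_R\Der(R)<\infty$. It asserts that, for every minimal prime $\p$ of the singular locus,
$$\height\p=\pd_{R_\p}\Der(R_\p)+2,$$
and that $R_\p$ is Gorenstein. Hence $R$ is regular as soon as it is regular in codimension $\pd_R\Der(R)+2$. For an isolated singularity of dimension $d$, the only possible values of $\pd_R\Der(R)$ are $d-2$ and $\infty$.

This falls short of a complete solution. We do not know whether the value $d-2$ occurs for some $d\geq3$ (Question \ref{open}). Nor do we treat Conjecture \ref{HV} for rings that are singular in codimension two.

The technical theorem is proved in Section \ref{techsec}. Its two geometric inputs, Steenbrink's vanishing theorem and the lifting of vector fields to a resolution, are those of the known approach to Conjecture \ref{ZL} by extending $1$-forms \cite{vSS,F,GK}. The new step is to extend higher cohomology classes of $1$-forms, and to evaluate them on a minimal free resolution at a point of the exceptional divisor. Section \ref{conjsec} contains the applications to the conjectures above, and Section \ref{injsec} deals with injective dimension.

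\medskip

\noindent{\it Conventions and some notations.} Rings are commutative and Noetherian, and a {\it finite} module is a finitely generated one. We put $M^*=\Hom_R(M,R)$, and we write $\Omega_R$ for the module of K\"ahler differentials, so that $\Der(R)=\Omega_R^*$. An {\it isolated singularity} is a non-regular local ring which is regular on its punctured spectrum. Syzygies are taken in minimal free resolutions. General facts on depth, canonical modules and local duality can be found in \cite{BH}.

\section{Logarithmic vanishing and free summands of syzygies}\label{techsec}

Let $X$ be a normal complex variety of dimension $n$. We fix a resolution with the properties listed below.

\begin{lemma}\label{resolution}
There is a projective birational morphism $\pi\colon\widetilde X\to X$ from a smooth variety, which is an isomorphism over $X\setminus\Sing X$ and for which $D=\pi^{-1}(\Sing X)_{\rm red}$ is a simple normal crossing divisor, such that the following statements hold:
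\begin{itemize}
\item[(i)] Every vector field on an open set $V\subseteq X$ lifts to a section of $T_{\widetilde X}(-\log D)$ over $\pi^{-1}(V)$;
\item[(ii)] $R^j\pi_*\omega_{\widetilde X}=0$ for all $j>0$;
\item[(iii)] $R^j\pi_*\big(\Omega^i_{\widetilde X}(\log D)(-D)\big)=0$ whenever $i+j>n$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the functorial log resolution of \cite[Chapter 3]{Ko}. Then (i) is \cite[Corollary 4.7]{GKK}, (ii) is the Grauert-Riemenschneider theorem \cite{GR}, and (iii) is Steenbrink's vanishing theorem \cite[Theorem 2]{St}.
\end{proof}

Let $\eta$ be the generic point of an irreducible component of $\Sing X$. Put $(S,\m,\kappa)=\cO_{X,\eta}$ and $d=\dim S$, and let $U$ be the punctured spectrum of $S$, which is regular. Set
$$Y=\widetilde X\times_X\Spec S,\qquad E=\pi^{-1}(\eta)\subset Y,\qquad \cZ=\Omega^1_{\widetilde X}(\log D)|_Y .$$
We identify $Y\setminus E$ with $U$. The sheaf $\cZ$ is locally free, and $\cZ^\vee|_U$ is the sheaf associated to $\Der(S)=\Der_\C(S)$. We also need the number
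$$b(S)={\rm length}_S\,\Big(R^1\pi_*\big(\Omega^{n-1}_{\widetilde X}(\log D)(-D)\big)\Big)_\eta .$$
It is finite because $\pi$ is an isomorphism over $U$.

\begin{lemma}\label{localvanishing}
In the above setting:
\begin{itemize}
\item[(i)] $H^i_E(Y,\cO_Y)=0$ for all $i\leq d-1$;
\item[(ii)] $H^i_E(Y,\cZ)=0$ for all $i\leq d-2$, and $H^{d-1}_E(Y,\cZ)$ has length $b(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be a locally free sheaf on $\widetilde X$. Grothendieck duality gives
$$R\pi_*(\mathcal E^\vee\otimes\omega_{\widetilde X})[n]\cong R\mathcal Hom_X(R\pi_*\mathcal E,\omega_X^\bullet).$$
The normalized dualizing complex of $S$ is $(\omega_X^\bullet)_\eta[d-n]$, and $R\Gamma_\m R\Gamma(Y,-)=R\Gamma_E(Y,-)$. Localizing at $\eta$ and applying local duality, we find that $H^i_E(Y,\mathcal E|_Y)$ is the Matlis dual of
$$\big(R^{d-i}\pi_*(\mathcal E^\vee\otimes\omega_{\widetilde X})\big)_\eta .$$
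For $\mathcal E=\cO_{\widetilde X}$, Lemma \ref{resolution}(ii) now yields (i).

For $\mathcal E=\Omega^1_{\widetilde X}(\log D)$, the wedge product into $\Omega^n_{\widetilde X}(\log D)=\omega_{\widetilde X}(D)$ is a perfect pairing. It identifies $\mathcal E^\vee\otimes\omega_{\widetilde X}$ with $\Omega^{n-1}_{\widetilde X}(\log D)(-D)$. By Lemma \ref{resolution}(iii), the direct images of this sheaf vanish in degrees $\geq2$. This gives (ii).
\end{proof}

We can now prove the technical theorem. It is stated for complexes slightly more general than resolutions, with a view to Section \ref{injsec}.

\begin{theorem}\label{tech}
Let $F=(\cdots\to F_1\to F_0)$ be a complex of finite free $S$-modules with $\partial F\subseteq\m F$. Let $\varepsilon\colon F\to\Der(S)$ be a morphism of complexes which is a quasi-isomorphism over $U$, and put $Z^q=\ker(F_q^*\to F_{q+1}^*)$. The following statements hold:
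\begin{itemize}
\item[(i)] $Z^q\subseteq\m F_q^*$ for all $q=1,\ldots,d-3$;
\item[(ii)] If $d\geq3$, the image of $Z^{d-2}$ in $F_{d-2}^*\otimes_S\kappa$ has dimension at most $b(S)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{resolution}(i), the map $\varepsilon$ induces a morphism of complexes $F\otimes_S\cO_Y\to\cZ^\vee$. Its dual is a morphism
$$\alpha\colon\cZ\longrightarrow\cG:=F^*\otimes_S\cO_Y,$$
where $\cZ$ is placed in degree $0$ and $\cG^j=F_j^*\otimes_S\cO_Y$ for $j\geq0$. Over $U$, the augmented complex $\cdots\to F_1\to F_0\to\cZ^\vee\to0$ is an exact complex of locally free sheaves which is bounded on the right. It is therefore locally split, and so $\alpha|_U$ is a quasi-isomorphism.

Fix $q$ with $1\leq q\leq d-2$. We obtain a commutative diagram with exact rows
$$\begin{array}{ccccccc}
&& H^q(Y,\cZ)&\longrightarrow&H^q(U,\cZ)&\overset{\beta}{\longrightarrow}&H^{q+1}_E(Y,\cZ)\\[2pt]
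&& \big\downarrow{\scriptstyle\alpha}&&\big\downarrow{\scriptstyle\cong}\\[2pt]
\HH^q_E(Y,\cG)&\longrightarrow&\HH^q(Y,\cG)&\longrightarrow&\HH^q(U,\cG).
\end{array}$$
In the spectral sequence $H^i_E(Y,\cG^j)\Rightarrow\HH^{i+j}_E(Y,\cG)$, the terms with $j<0$ are zero. So are those with $i<d$, by Lemma \ref{localvanishing}(i). Thus $\HH^q_E(Y,\cG)=0$, and the restriction $\HH^q(Y,\cG)\to\HH^q(U,\cG)$ is injective.

An element $z\in Z^q$ is a global cocycle of $\cG$, so it has a class $[z]\in\HH^q(Y,\cG)$. Restricting this class to $U$, inverting the right vertical arrow and applying $\beta$, we get an $S$-linear map
$$\rho\colon Z^q\longrightarrow H^{q+1}_E(Y,\cZ).$$
We claim that
\begin{equation}\label{claim}
\ker\rho\subseteq\m F_q^*.
\end{equation}
Suppose $\rho(z)=0$. By exactness of the top row, there is $w\in H^q(Y,\cZ)$ such that $\alpha(w)$ and $[z]$ agree on $U$. By the injectivity just proved, $[z]=\alpha(w)$ in $\HH^q(Y,\cG)$.

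Choose a closed point $y\in E$, and regard its residue field $\kappa(y)$ as a skyscraper sheaf on $Y$. Since $\m$ maps to zero in $\kappa(y)$, the complex $\cG\otimes\kappa(y)$ has zero differential. We therefore have a commutative square
$$\begin{array}{ccl}
H^q(Y,\cZ)&\longrightarrow&H^q(Y,\cZ\otimes\kappa(y))\\[2pt]
\big\downarrow{\scriptstyle\alpha}&&\qquad\big\downarrow\\[2pt]
\HH^q(Y,\cG)&\longrightarrow&\HH^q(Y,\cG\otimes\kappa(y))=F_q^*\otimes_S\kappa(y),
\end{array}$$
whose bottom arrow sends $[z]$ to $z\otimes1$. The upper right corner is zero, because $q\geq1$ and $\cZ\otimes\kappa(y)$ is a skyscraper sheaf. Hence $z\otimes1=0$. As $\kappa(y)$ is a field extension of $\kappa$, this means that $z\in\m F_q^*$, which proves \eqref{claim}.

It follows that the image of $Z^q$ in $F_q^*\otimes_S\kappa$ is a quotient of $Z^q/\ker\rho$, and the latter embeds in $H^{q+1}_E(Y,\cZ)$. Both assertions now follow from Lemma \ref{localvanishing}(ii).
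\end{proof}

\begin{remark}\label{freerank}\rm
Suppose $F$ is the minimal free resolution of $\Der(S)$, and let $M_q$ be its $q$th syzygy. Then $Z^q=M_q^*$. Elements $z_1,\ldots,z_r$ of $Z^q$ are linearly independent modulo $\m F_q^*$ if and only if $(z_1,\ldots,z_r)\colon M_q\to S^r$ is surjective. So the dimension of the image of $Z^q$ in $F_q^*\otimes_S\kappa$ is the largest rank of a free direct summand of $M_q$.
\end{remark}

The next lemma lets us pass to an arbitrary ground field of characteristic zero.

\begin{lemma}\label{basechange}
Let $R$ be a normal ring as in \eqref{class}, and let $\p$ be a minimal prime of $\Sing R$. There exist $X$ and $\eta$ as above such that $\dim S=\height\p$ and, for every $q\geq0$, the $q$th syzygies of $\Der(R_\p)$ and of $\Der(S)$ have the same number of generators and the same largest rank of a free summand.
\end{lemma}

\begin{proof}
The ring $R_\p$ is the local ring of a normal affine $k$-variety $V$ at a generic point of $\Sing V$. Write $V=V_0\times_{k_0}k$, where $k_0\subseteq k$ is finitely generated over $\mathbb Q$, and embed $k_0$ in $\C$.

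For any field extension $k_0\subseteq k'$, the projection $V_0\times_{k_0}k'\to V_0$ is faithfully flat with geometrically regular fibers. Hence normality ascends and descends, and the singular locus upstairs is the preimage of $\Sing V_0$. The generic points of the singular locus upstairs map onto those of $\Sing V_0$. At these points, the induced local homomorphisms are flat and their closed fibers are fields. Such homomorphisms preserve dimension, minimal free resolutions, and the numbers described in Remark \ref{freerank}. The formation of $\Omega$, and hence of its dual, commutes with this base change.

Apply this first with $k'=k$ and then with $k'=\C$, taking for $X$ the appropriate connected component of $V_0\times_{k_0}\C$.
\end{proof}

As a first application we get a statement with no homological hypothesis at all.

\begin{corollary}\label{nosummand}
Let $R$ be a normal ring as in \eqref{class}, and let $\p$ be a minimal prime of $\Sing R$. For $q=1,\ldots,\height\p-3$, the $q$th syzygy of the $R_\p$-module $\Der(R_\p)$ has no nonzero free direct summand.
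\end{corollary}

\begin{proof}
Combine Lemma \ref{basechange}, Remark \ref{freerank} and Theorem \ref{tech}(i).
\end{proof}

\section{Applications to the strong Zariski-Lipman conjecture and related problems}\label{conjsec}

We shall use two known facts. The first reduces the problem to normal rings.

\begin{lemma}[{\cite[Satz 9.1]{SS}; see also \cite{Lip} and \cite[Subsection 5.1]{HM}}]\label{normal}
Let $R$ be as in \eqref{class}, or a quotient of $k[[x_1,\ldots,x_m]]$. If $\pd_R\Der(R)<\infty$, then $R$ is a normal domain.
\end{lemma}

\begin{lemma}[{\cite[Corollary, p.~318]{F}}]\label{flenner}
A normal complex variety whose tangent sheaf is locally free, and whose singular locus has codimension at least three, is smooth.
\end{lemma}

\begin{theorem}\label{main}
Let $R$ be as in \eqref{class}, and suppose $\pd_R\Der(R)<\infty$. For every minimal prime $\p$ of $\Sing R$, the following statements hold:
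\begin{itemize}
\item[(i)] $\height\p=\pd_{R_\p}\Der(R_\p)+2$;
\item[(ii)] $R_\p$ is Gorenstein and $\depth_{R_\p}\Der(R_\p)=2$.
\end{itemize}
In particular, every irreducible component of $\Sing R$ has codimension at most $\pd_R\Der(R)+2$.
\end{theorem}

\begin{proof}
Put $A=R_\p$, $T=\Der(A)=\Der(R)_\p$, $d=\dim A$ and $q=\pd_AT$. By Lemma \ref{normal}, the ring $A$ is normal. Since it is singular, $d\geq2$ and $\depth A\geq2$. As $T$ is a dual, it follows that $\depth T\geq2$.

We first show that $q\geq d-2$. If $q\geq1$, the $q$th syzygy of $T$ is a nonzero free module, so Corollary \ref{nosummand} gives $q>d-3$. If $q=0$, choose $X$ and $\eta$ as in Lemma \ref{basechange}. On a suitable open neighborhood of $\eta$, the tangent sheaf is free and the singular locus is nonempty of codimension $d$. Lemma \ref{flenner} then gives $d\leq2$.

On the other hand, the Auslander-Buchsbaum formula yields
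$$d-2\leq q=\depth A-\depth T\leq d-2 .$$
Thus $q=d-2$, $\depth A=d$ and $\depth T=2$.

Finally, let $n=\rank T$. Since $T$ has a finite free resolution, its determinant $(\bigwedge^nT)^{**}$ is trivial in the divisor class group of $A$. The dual of this determinant is the canonical module of $A$. Being Cohen-Macaulay with free canonical module, $A$ is Gorenstein. The last assertion holds because $q\leq\pd_R\Der(R)$.
\end{proof}

\begin{remark}\label{borderline}\rm
(i) For a ring already known to be Cohen-Macaulay, the Gorenstein conclusion is due to Herzog \cite{Her}. Here the Cohen-Macaulay property of $R_\p$ is part of the conclusion.

\smallskip

(ii) Let $k=\C$ and $d=\height\p\geq3$. By Theorem \ref{tech}(ii), the last nonzero Betti number of $\Der(R_\p)$ is at most $b(R_\p)$. In particular, a singularity with $b(R_\p)=0$ has a derivation module of infinite projective dimension.
\end{remark}

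\begin{corollary}\label{cases}
The strong Zariski-Lipman conjecture $(\ref{SZL})$ holds for a ring $R$ as in \eqref{class} in any one of the following situations:
\begin{itemize}
\item[(i)] $R$ is regular in codimension $\pd_R\Der(R)+2$;
\item[(ii)] $R$ is regular in codimension $2$, and $\Der(R)$ satisfies $(S_3)$;
\item[(iii)] $R$ is regular in codimension $2$, and $\Ext^1_R(\Omega_R,R)=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose $\pd_R\Der(R)<\infty$, and let $\p$ be a minimal prime of $\Sing R$. Situation (i) contradicts Theorem \ref{main} directly. In the other two, $R_\p$ is Cohen-Macaulay of dimension at least $3$, and it suffices to show that $\depth\Der(R_\p)\geq3$. This is immediate in (ii). In (iii), dualizing a free resolution $P$ of $\Omega_R$ gives an exact sequence
$$0\to\Der(R)\to P_0^*\to P_1^*\to P_2^*,$$
and the depth lemma applies.
\end{proof}

Over a Gorenstein ring, $\Ext^1_R(\Omega_R,R)$ vanishes when $\Omega_R$ is maximal Cohen-Macaulay. So for isolated singularities of dimension at least three as in \eqref{class}, part (iii) contains the cases of the conjecture obtained in \cite{HM}.

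For isolated singularities, the theorem becomes a dichotomy, and it also covers complete local rings.

\begin{corollary}\label{isolated}
Let $R$ be an isolated singularity of dimension $d$, which is either as in \eqref{class} or a quotient of $k[[x_1,\ldots,x_m]]$. Then
$$\pd_R\Der(R)\in\{d-2,\ \infty\},$$
and the value $d-2$ is possible only if $R$ is Gorenstein. In particular, Conjectures \ref{HV} and \ref{SZL} hold for all such rings that are not Cohen-Macaulay, including those with $\depth R=3<d$.
\end{corollary}

\begin{proof}
Assume the projective dimension is finite. In the first case, apply Theorem \ref{main} to the maximal ideal.

In the second case, $R$ is normal by Lemma \ref{normal}. By Artin's algebraization theorem for isolated singularities \cite[Theorem 3.8]{Ar}, it is the completion of a ring $R_0$ as in \eqref{class} with residue field $k$. Faithful flatness shows that $R_0$ is an isolated singularity. Moreover,
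$$\Der(R)\cong\Hom_{R_0}(\Omega_{R_0},R)\cong\Der(R_0)\otimes_{R_0}R.$$
The assertion thus follows from the first case.
\end{proof}

Here is a consequence in which no finiteness of projective dimension is assumed.

\begin{corollary}\label{generators}
Let $R$ be a normal ring as in \eqref{class} whose canonical module is free. If $\Sing R$ has a component of codimension at least $4$, then $\Der(R)$ needs at least $\rank\Der(R)+2$ generators.
\end{corollary}

\begin{proof}
Put $n=\rank\Der(R)$, and suppose there is an exact sequence
$$0\to L\to R^{n+1}\to\Der(R)\to0 .$$
Then $L$ is reflexive of rank one. Its divisor class is the opposite of the determinant of $\Der(R)$, that is, the canonical class, which is trivial. Hence $L$ is free and $\pd_R\Der(R)\leq1$. By Theorem \ref{main}, every component of $\Sing R$ has codimension at most $3$, a contradiction.
\end{proof}

What remains of Conjecture \ref{SZL} for isolated singularities of dimension at least three is exactly the following problem. For $d=2$, the example of \cite{O} gives an affirmative answer.

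\begin{question}\label{open}\rm
Is there a Gorenstein isolated singularity $R$ of dimension $d\geq3$ with $\pd_R\Der(R)=d-2$? Such a ring would also disprove Conjecture \ref{HV}.
\end{question}

\section{More applications: Derivation modules of finite injective dimension}\label{injsec}

Let $R$ be a Cohen-Macaulay ring as in \eqref{class}, with canonical module $\omega_R$. It is asked in \cite[Subsection 5.1]{HM} whether $R$ must be regular when $\Der(R)$, or $\Der(R,\omega_R)=\Hom_R(\Omega_R,\omega_R)$, has finite injective dimension. The two halves of this question turn out to behave differently.

\begin{lemma}[\cite{Sh}]\label{sharp}
If $M$ is a nonzero finite $R$-module with $\id_RM<\infty$, then $P=\Hom_R(\omega_R,M)$ satisfies $\omega_R\otimes_RP\cong M$ and
$$\pd_RP=\dim R-\depth M<\infty.$$
\end{lemma}

\begin{corollary}\label{derivomega}
Suppose $\id_R\Der(R,\omega_R)<\infty$. Then the conclusions of Theorem \ref{main} hold. In particular, $R$ is regular if it is regular in codimension $\dim R-\depth\Der(R,\omega_R)+2$.
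\end{corollary}

\begin{proof}
We have
$$\Hom_R(\omega_R,\Der(R,\omega_R))\cong\Hom_R(\Omega_R,\Hom_R(\omega_R,\omega_R))\cong\Der(R).$$
Now apply Lemma \ref{sharp} and Theorem \ref{main}.
\end{proof}

For $\Der(R)$ itself, the answer is negative in every dimension $d\geq2$.

\begin{example}\label{veronese}\rm
Let $B=\C[x_1,\ldots,x_d]$ with $d\geq2$, and let $r\geq2$ be a divisor of $d+1$. Write $B_{[j]}$ for the span of the forms of degree congruent to $j$ modulo $r$. The Veronese ring $B_{[0]}$ is the ring of invariants of the group $\mu_r$ acting by scalars, and this action is free away from the origin. Derivations and top forms of $B_{[0]}$ are therefore the invariant ones of $B$:
$$\Der(B_{[0]})=\bigoplus_{i=1}^dB_{[1]}\,\frac{\partial}{\partial x_i},\qquad \omega_{B_{[0]}}=B_{[-d]}\,dx_1\wedge\cdots\wedge dx_d .$$
Since $-d\equiv1 \pmod r$, the localization $R$ of $B_{[0]}$ at its vertex satisfies $\Der(R)\cong\omega_R^{\oplus d}$. So $R$ is a Cohen-Macaulay isolated singularity with $\id_R\Der(R)<\infty$.
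\end{example}

Theorem \ref{tech} shows that, among isolated singularities whose derivation module has depth at least three, these are the only examples.

\begin{theorem}\label{classification}
Let $R$ be the local ring of a complex variety at a closed point. Assume that $R$ is a Cohen-Macaulay isolated singularity of dimension $d\geq3$. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $\id_R\Der(R)<\infty$ and $\depth\Der(R)\geq3$;
\item[(ii)] $\Der(R)\cong\omega_R^{\oplus d}$;
\item[(iii)] The completion of $R$ is the ring of invariants of $\mu_r$ acting by scalars on $\C[[x_1,\ldots,x_d]]$, for some divisor $r\geq2$ of $d+1$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) follows from Example \ref{veronese}, because finite modules with isomorphic completions are isomorphic. The implication (ii)$\Rightarrow$(i) is clear.

Assume (i), and note that $R$ is normal. Put $P=\Hom_R(\omega_R,\Der(R))$, and let $F$ be its minimal free resolution. By Lemma \ref{sharp}, $F$ has length $q\leq d-3$ and $\Der(R)\cong\omega_R\otimes_RP$. The determinant of $P$ is trivial. Taking determinants in the last isomorphism gives $-[\omega_R]=d\,[\omega_R]$ in the divisor class group. So $[\omega_R]$ has finite order $r$, and $r$ divides $d+1$.

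Let $S=\bigoplus_{j=0}^{r-1}\omega_R^{(j)}$ be the associated cyclic cover, where $\omega_R^{(j)}$ denotes the $j$th reflexive power. It is a normal local ring with residue field $\C$, finite over $R$. The group $\mu_r$ acts on $S$ with invariants $R$. The cover is a $\mu_r$-torsor over the punctured spectrum of $R$, and the pullback of $\omega_R$ to the punctured spectrum $U$ of $S$ is trivial. In particular $U$ is regular, and the pullback of $P$ to $U$ is isomorphic to the tangent sheaf of $U$. Since $\Der(S)$ is reflexive, we obtain a morphism
$$F\otimes_RS\longrightarrow\Der(S)$$
which is a quasi-isomorphism over $U$. The differentials of $F\otimes_RS$ have entries in the maximal ideal $\m$ of $S$.

We claim that $q=0$. Suppose $1\leq q\leq d-3$. Every element of the nonzero module $F_q^*\otimes_RS$ is a cocycle. If $S$ is singular, this contradicts Theorem \ref{tech}(i). If $S$ is regular, then $H^i_\m(S)=0$ for $i<d$, and hence
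$$H^q(F^*\otimes_RS)\cong\HH^q(U,F^*\otimes_R\cO_U)\cong H^q(U,\Omega^1_U)\cong H^{q+1}_\m(S)^{\oplus d}=0.$$
This contradicts Nakayama's lemma, and the claim is proved.

Thus $P$ is free and (ii) holds. Moreover, the tangent sheaf of $U$ is trivial, so $\Der(S)$ is free. By Lemma \ref{flenner}, $S$ is regular, and therefore $r\geq2$.

Linearize the action of $\mu_r$ on the completion $\widehat S$, and let $V$ be the tangent representation, which is faithful. Pulling back the isomorphism in (ii) to the punctured spectrum of $\widehat S$ and taking sections gives an equivariant isomorphism
$$V\otimes_\C\widehat S\cong\big((\det V)^{-1}\otimes_\C\widehat S\big)^{\oplus d}.$$
Modulo the maximal ideal, it shows that $V$ is a sum of copies of a single character. So $\mu_r$ acts by scalars, and (iii) follows.
\end{proof}

We end with the injective counterpart of Question \ref{open}.

\begin{question}\rm
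Does Theorem \ref{classification} remain true if the condition $\depth\Der(R)\geq3$ is removed from (i)?
\end{question}

\end{document}
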